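# The optimal position of a point interaction in a convex domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi(y)$ be the principal eigenvalue of the Dirichlet Laplacian with a point interaction at $y$. Exner and Mantile proved that $\nabla\xi(y)\neq0$ when $y$ lies on an interior reflection hyperplane. We prove that, in every bounded convex planar domain and for every coupling, $\nabla\xi$ vanishes at exactly one point, a nondegenerate minimum. The same holds in convex solids of revolution. In an arbitrary bounded convex domain of dimension $d=2,3$, the sublevel sets of $\xi$ are convex up to the positive energy $\frac{\sqrt d-1}{\sqrt d+2}\lambda_1$. At higher energies they need not be convex.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is bounded, open and convex. No boundary smoothness is assumed. Its Dirichlet eigenvalues are $\lambda_1<\lambda_2\le\dots$, and $\psi>0$ is its normalized ground state. For $E<\lambda_1$, let $G_E>0$ be the Dirichlet Green function of $-\Delta-E$. The *Robin function at energy $E$* is
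$$R_E(y)=\lim_{x\to y}\big[\Gamma_0(x-y)-G_E(x,y)\big],$$
where $\Gamma_0(x)=-\frac1{2\pi}\log|x|$ for $d=2$ and $\Gamma_0(x)=\frac1{4\pi|x|}$ for $d=3$.

The point interaction at $y$ with coupling $\beta\in\mathbb R$ is defined by the condition $u(x)=q\,(\Gamma_0(x-y)-\beta)+o(1)$ as $x\to y$, for some $q\in\mathbb C$. By Krein's formula [EM, §3], its principal eigenvalue $\xi_\beta(y)$ is the unique root $E<\lambda_1$ of
$$R_E(y)=\beta. \tag{1}$$
In terms of the parameter $\alpha$ of [EM], $\beta=-\alpha$ for $d=3$ and $2\pi\beta=\alpha+\gamma-\log2$ for $d=2$, where $\gamma$ is Euler's constant.

### Previous results

The main theorem of Exner and Mantile [EM], which does not require convexity, is the following. Suppose a hyperplane through $y$ cuts off a part of $\Omega$ whose mirror image is properly contained in the rest. Then $n\cdot\nabla\xi_\beta(y)>0$ for the normal $n$ pointing into that part. In a convex domain this confines the minimizers to a central set, the *heart* of [BMS], which is in general not a point. It gives no information inside that set.

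Lotoreichik and Michelangeli [LM] proved a Faber–Krahn inequality for $\xi_\beta$. Noja and Raso Stoia [NR] obtained domain monotonicity and boundary asymptotics in unbounded domains.

Much more is known at the single energy $E=0$. The function $R_0$ is strictly convex, by Caffarelli and Friedman [CF] for $d=2$ and Cardaliaguet and Tahraoui [CT] for $d\ge3$; see also Borell [B2]. Li, Liu and Ma recently proved $D^2R_0>0$ in smooth convex domains (see the account in [LW]). Liang and Wang [LW] proved convexity and nondegeneracy results for spectral powers of the Laplacian.

By (1), results on $R_0$ describe only the level set $\{\xi_\beta=0\}$, and they give uniqueness of the minimizer for one value of $\beta$. Negative energies have the favourable sign for these convexity methods, whereas positive energies do not. Yet $\xi_\beta$ is always positive near $\partial\Omega$, and at weak coupling it is positive everywhere.

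### New results

**Theorem 1.** *Suppose that $d=2$, or that $d=3$ and $\Omega$ is invariant under rotations about a line. Then for every $\beta\in\mathbb R$ the function $\xi_\beta$ has exactly one critical point. This point is the global minimum, and the Hessian there is positive definite. The same is true of $R_E$ for every $E<\lambda_1$.*

Put
$$\theta_d=\frac{\sqrt d-1}{\sqrt d+2},\qquad\text{so that}\quad\theta_2\approx0.121,\quad\theta_3\approx0.196 .$$

**Theorem 2.** *For every bounded convex $\Omega$ and every $E\le\theta_d\lambda_1$, the Hessian $D^2R_E$ is positive definite throughout $\Omega$. Consequently, for every $\beta$ the sets $\{\xi_\beta\le E\}$ with $E\le\theta_d\lambda_1$ are convex, and*
$$(y-y')\cdot\nabla\xi_\beta(y)>0\quad\text{whenever } y'\ne y\text{ and }\xi_\beta(y')\le\xi_\beta(y)\le\theta_d\lambda_1. \tag{2}$$
*If $\min\xi_\beta\le\theta_d\lambda_1$, the minimizer is unique and nondegenerate.*

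Inequality (2) is a directional monotonicity statement like that of [EM], with no reflection hypothesis. The next result shows that some energy restriction is necessary in Theorem 2. It also shows that Theorem 1 cannot be deduced from convexity of sublevel sets.

**Theorem 3.** *There are a trapezoid in $\mathbb R^2$ and a truncated circular cone in $\mathbb R^3$ in which, for some $\beta$, the function $\xi_\beta$ has a nonconvex sublevel set.*

We also prove a Brunn–Minkowski inequality and describe how the optimal position depends on the coupling.

**Theorem 4.** *Fix $\beta$ and $s\in(0,1)$. Let $\Omega_0,\Omega_1$ be bounded convex domains and $y_i\in\Omega_i$. Put $\Omega_s=(1-s)\Omega_0+s\Omega_1$ and $y_s=(1-s)y_0+sy_1$. If the principal eigenvalues for $(\Omega_i,y_i)$ are $-\kappa_i^2$ with $\kappa_0,\kappa_1>0$, then that for $(\Omega_s,y_s)$ is at most $-\kappa^2$, where*
$$\kappa=(1-s)\kappa_0+s\kappa_1\quad(d=3),\qquad \kappa=\kappa_0^{1-s}\kappa_1^s\quad(d=2).$$

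**Proposition 5.** *Let $y_\beta$ be any minimizer of $\xi_\beta$. As $\beta\to-\infty$, it tends to the maximum point of $\psi$, and it is eventually unique and nondegenerate. As $\beta\to+\infty$, its distance from $\partial\Omega$ tends to the inradius.*

So the optimal position does depend on the coupling in general. In the unit half-disc its height tends to $j'_{1,1}/j_{1,1}\approx0.48$ in the first limit and to $1/2$ in the second.

We do not prove Theorem 1 for three-dimensional convex domains without rotational symmetry. For these, Theorem 2 and Proposition 5 give uniqueness of the minimizer for all $\beta$ outside a bounded interval depending on $\Omega$.

## 2. Preliminaries

Since $E<\lambda_1$, the operator $L=-\Delta-E$ satisfies the maximum principle on every open $U\subset\Omega$: a solution that is continuous on $\overline U$ and nonpositive on $\partial U$ is nonpositive in $U$.

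We use the strong log-concavity of the ground state,
$$D^2\log\psi\le-\pi^2(\operatorname{diam}\Omega)^{-2}I. \tag{3}$$
For smooth strictly convex domains this follows from [AC, Theorem 1.5]. It passes to all bounded convex domains by exhaustion.

Let $k(t,y)=\sum_je^{-\lambda_jt}\psi_j(y)^2$ be the diagonal of the Dirichlet heat kernel, the $\psi_j$ being orthonormal eigenfunctions. Let $B$ denote the range of a Brownian bridge from $0$ to $0$ in time $1$, with generator $\Delta$. Then
$$k(t,y)=(4\pi t)^{-d/2}\,\mathbb P\big(y+\sqrt t\,B\subset\Omega\big). \tag{4}$$
The following standard asymptotics hold locally uniformly in $y$, together with all $y$-derivatives:
$$\begin{aligned}k(t,y)&=(4\pi t)^{-d/2}+O(t^n)\ \text{ for every }n&&(t\to0),\\ k(t,y)&=e^{-\lambda_1t}\psi(y)^2+O(e^{-\lambda_2t})&&(t\to\infty).\end{aligned} \tag{5}$$
Write $G_E$ and the free Green function of $-\Delta+1$ as Laplace transforms of heat kernels and subtract. This gives, with a constant $C_d$,
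$$R_E(y)=C_d+\int_0^\infty\big[(4\pi t)^{-d/2}e^{-t}-e^{Et}k(t,y)\big]\,dt. \tag{6}$$
Hence $R_E(y)$ is smooth in $(E,y)$, $\partial_ER_E<0$, and $E\mapsto R_E(y)$ maps $(-\infty,\lambda_1)$ onto $\mathbb R$.

Comparison with a supporting half-space gives
$$k(t,y)\le(4\pi t)^{-d/2}\big(1-e^{-\delta^2/t}\big),\qquad\delta=\operatorname{dist}(y,\partial\Omega). \tag{7}$$
Also $k(t,y)\le e^{-\lambda_1(t-1)}$ for $t\ge1$. By (6), $R_E(y)\to+\infty$ as $y\to\partial\Omega$, for each $E<\lambda_1$.

It follows from (1) that $\xi_\beta$ is smooth and tends to $\lambda_1$ at $\partial\Omega$, so it attains its minimum. Moreover,
$$\{\xi_\beta\le E\}=\{R_E\le\beta\},\qquad \nabla\xi_\beta(y)=\frac{\nabla R_E(y)}{|\partial_ER_E(y)|}\bigg|_{E=\xi_\beta(y)}. \tag{8}$$
At a critical point $y$ of $\xi_\beta$, the matrix $D^2\xi_\beta(y)$ is therefore a positive multiple of $D^2R_E(y)$ with $E=\xi_\beta(y)$.

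## 3. Proof of Theorem 1

We identify the Hessian of $R_E$ at a critical point, up to a positive factor, with the differential of a map whose boundary values are the Gauss map of $\partial\Omega$. We then apply a nodal argument of Radó–Kneser–Choquet type, in the spirit of [AN] and [CC]. Translation derivatives of the Green function also appear in the work on $E=0$ described in [LW].

### 3.1. The translation field

Fix $E<\lambda_1$. Let $\Gamma_E$ be the real radial fundamental solution of $L$ such that $\Gamma_E-\Gamma_0\to0$ at the origin. Write $G_E(x,y)=\Gamma_E(x-y)-H(x,y)$. The function $H$ is symmetric and smooth on $\Omega\times\Omega$, solves $LH=0$ in each variable, and satisfies $H(y,y)=R_E(y)$.

For fixed $y\in\Omega$ and a unit vector $e$, define
$$W(x)=(\nabla_x+\nabla_y)H(x,y),\qquad W_e=e\cdot W .$$
Then $LW=0$ in $\Omega$, and $W=-(\nabla_x+\nabla_y)G_E$ for $x\ne y$. The function $(\nabla_x+\nabla_y)H$ is symmetric in $(x,y)$ and equals $\nabla R_E$ on the diagonal. Therefore
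$$W(y)=\nabla R_E(y),\qquad DW(y)=\tfrac12D^2R_E(y). \tag{9}$$

**Lemma 6.** *$W_e\not\equiv0$ for every unit vector $e$.*

*Proof.* Let $0<\rho<\operatorname{dist}(y,\partial\Omega)$. For $|x-y|\ge\rho$, the function $G_E(x,\cdot)$ is a positive solution in the ball of radius $\rho$ about $y$. Harnack's inequality and the interior gradient estimate give $|\nabla_yG_E(x,y)|\le CG_E(x,y)$, with $C$ independent of $x$.

If $W_e\equiv0$, then $s\mapsto\log G_E(y+se,y)$ has bounded derivative from $s=\rho$ until the ray meets $\partial\Omega$. This is impossible, because $G_E(\cdot,y)$ tends to zero at the boundary. ∎

For large $n$, let $\Omega_n=\{\psi>1/n\}$. By (3) these domains are smooth and convex. They increase to $\Omega$ and have all its symmetries. We mark the objects belonging to $\Omega_n$, with the same $E$ and $y$, by the index $n$.

The Green functions of $\Omega_n$ increase to $G_E$. Thus $H_n-H$ decreases to zero, and it solves $(-\Delta_x-\Delta_y-2E)u=0$. By Harnack's inequality and interior estimates, $W_n\to W$ in $C^\infty_{\rm loc}(\Omega)$.

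For $x\in\partial\Omega_n$ we have $\nabla_yG_{E,n}(x,y)=0$. Hence
$$W_n=g_n\nu\quad\text{on }\partial\Omega_n, \tag{10}$$
where $\nu$ is the outer unit normal and $g_n=-\partial_\nu G_{E,n}(\cdot,y)>0$ by Hopf's lemma.

Let $V_n>0$ solve $LV_n=0$ in $\Omega_n$ with boundary values $g_n$, and put $Q_n=W_n/V_n$. Then $Q_n$ is smooth on $\overline{\Omega}_n$ and
$$Q_n=\nu\quad\text{on }\partial\Omega_n .$$
By Harnack's inequality, along a subsequence $V_n/V_n(y)$ converges in $C^\infty_{\rm loc}$ to a positive solution $V$ with $V(y)=1$. Thus
$$V_n(y)\,Q_n\longrightarrow Q:=W/V\quad\text{in }C^\infty_{\rm loc}(\Omega). \tag{11}$$

### 3.2. The nodal argument

We treat two cases together.

- **(P)** $d=2$, $e$ is any unit vector, and $\Pi=\mathbb R^2$.
- **(A)** $d=3$, $\Omega$ is invariant under rotations about a line $\ell$, $y\in\ell$, $e$ is parallel to $\ell$, and $\Pi$ is a plane containing $\ell$.

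Call $u$ *admissible* if $Lu=0$ and, in case (A), $u$ is rotation invariant. The functions $W_e$, $e\cdot W_n$ and $V_n$ are admissible.

**Lemma 7.** *Let $u\not\equiv0$ be admissible in $\Omega$ or $\Omega_n$. Suppose that $u|_\Pi$ and its gradient vanish at an interior point $x_0\in\Pi$. Then, in polar coordinates on $\Pi$ centred at $x_0$, the leading Taylor term of $u|_\Pi$ is $\rho^mf(\vartheta)$, where $m\ge2$ and $f$ has exactly $2m$ zeros on the circle, all simple.*

*Proof.* The function $u$ is real analytic. Its leading Taylor term $p$ at $x_0$ is a nonzero homogeneous harmonic polynomial of some degree $m$.

In case (P), this gives $f=c\cos m(\vartheta-\vartheta_0)$ with $c\neq0$.

In case (A) with $x_0\notin\ell$, let $Z$ be the rotation vector field. The lowest-order term of $Zu=0$ shows that $p$ is independent of the coordinate normal to $\Pi$. So $f$ has the same form.

In case (A) with $x_0\in\ell$, the polynomial $p$ is zonal. So $f=cP_m(\cos\vartheta)$ with $c\neq0$, and the Legendre polynomial $P_m$ has $m$ simple zeros in $(-1,1)$.

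In every case $p|_\Pi\neq0$, so the hypothesis forces $m\ge2$. ∎

**Lemma 8.** *The restriction of $e\cdot Q_n$ to $\Pi\cap\Omega_n$ has no critical point.*

*Proof.* Suppose $x_0$ is one, and let $c=e\cdot Q_n(x_0)$. The function
$$u=e\cdot W_n-cV_n=V_n\,(e\cdot Q_n-c)$$
is admissible, with boundary values $g_n(e\cdot\nu-c)\not\equiv0$. Lemma 7 applies to it at $x_0$.

Let $D=\Pi\cap\overline\Omega_n$ and $D^\pm=\{x\in D:\pm u(x)>0\}$. Every component of $D^\pm$ meets the boundary curve $\partial D$. Otherwise $u$ would vanish on the boundary of that component. This would contradict the maximum principle, applied in case (P) to the component and in case (A) to the open set obtained by rotating it about $\ell$.

Along $\partial D$, the vector $\nu$ is the normal of a smooth convex curve, so it turns monotonically once around the circle. Hence each of the sets $D^\pm\cap\partial D=\{\pm(e\cdot\nu-c)>0\}$ is connected. It follows that $D^+$ and $D^-$ are connected. Being relatively open in the convex set $D$, they are polygonally connected.

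By Lemma 7, there are four short segments issuing from $x_0$ on which, away from $x_0$, $u$ has the signs $+,-,+,-$ in cyclic order. Join the two positive segments by a simple polygonal arc in $D^+$. After passing to a subarc, we may assume that it meets these segments only at its endpoints.

We obtain a Jordan curve in $D^+\cup\{x_0\}$ which coincides near $x_0$ with the two positive segments. The two negative segments lie on different sides of it. This contradicts the connectedness of $D^-$. ∎

**Lemma 9.** *Suppose $\nabla R_E(y)=0$. In case (P), $\det D^2R_E(y)>0$. In case (A), $\partial_e^2R_E(y)>0$.*

*Proof.* We first show that $D^2R_E(y)e\ne0$. Otherwise $W_e$ and its gradient vanish at $y$, by (9). By Lemmas 6 and 7, the function $q=(W_e/V)|_\Pi$ then has a leading term $\rho^mf(\vartheta)$ as in Lemma 7. In complex notation,
$$\nabla q=\rho^{m-1}e^{i\vartheta}(mf+if')+O(\rho^m).$$
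The curve $mf+if'$ avoids zero and crosses the imaginary axis exactly $2m$ times, always clockwise. So $\nabla q$ has winding number $1-m\neq0$ on a small circle about $y$. By (11), the gradient of $(e\cdot Q_n)|_\Pi$ has the same winding number for large $n$, and hence a zero inside the circle. This contradicts Lemma 8.

It remains to determine the signs. Since $W(y)=0$ and $V(y)=1$, we have $DQ(y)=\frac12D^2R_E(y)$.

In case (P), $e$ is arbitrary. So $D^2R_E(y)$ is invertible, and by Lemma 8 the determinant of $DQ_n$ never vanishes in $\Omega_n$. By Stokes' theorem,
$$\int_{\Omega_n}\det DQ_n=\frac12\oint_{\partial\Omega_n}(\nu_1\,d\nu_2-\nu_2\,d\nu_1)=\pi .$$
Thus $\det DQ_n>0$. By (11), $\det D^2R_E(y)\ge0$, and equality has been excluded.

In case (A), symmetry makes $\nabla(e\cdot Q_n)$ parallel to $e$ on the axis, and Lemma 8 makes it nonzero. Along the axis, in the direction $e$, the function $e\cdot Q_n$ goes from $-1$ to $1$. So $\partial_e(e\cdot Q_n)(y)>0$, and (11) gives $\partial_e^2R_E(y)\ge0$. By symmetry $D^2R_E(y)e=\partial_e^2R_E(y)\,e$, so equality is again excluded. ∎

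### 3.3. Conclusion in the plane

Let $F$ be either $R_E$ or $(\lambda_1-\xi_\beta)^{-1}$. By Section 2 and Lemma 9, $F$ has compact sublevel sets, and all its critical points are nondegenerate of index $0$ or $2$.

By [M, Theorem 3.5], $\Omega$ has the homotopy type of a CW complex with one $j$-cell for each critical point of index $j$. There are no odd-dimensional cells, so the numbers of $0$-cells and $2$-cells are the Betti numbers $b_0(\Omega)=1$ and $b_2(\Omega)=0$. Hence there is exactly one critical point, and it is a nondegenerate minimum.

### 3.4. Conclusion for solids of revolution

For the transverse directions we use a reflection argument, as in [G] and [EM]. Let $y\in\Omega$ be arbitrary, and let $e'$ be a unit normal to a plane containing $\ell$ and $y$.

The function $e'\cdot W_n$ is odd under reflection in this plane. On the part of $\partial\Omega_n$ where $(x-y)\cdot e'>0$, convexity and symmetry give $\nu\cdot e'\ge0$. By (10), the maximum principle and passage to the limit,
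$$W_{e'}\ge0\quad\text{in }\Omega\cap\{(x-y)\cdot e'>0\}.$$
Since $W_{e'}$ is odd and not identically zero, the strong maximum principle, Hopf's lemma and (9) give
$$\partial_{e'}^2R_E(y)>0. \tag{12}$$

If $y$ is at distance $\rho>0$ from $\ell$, the left side of (12) equals $\rho^{-1}\partial_\rho R_E(y)$. So all critical points of $R_E$, and by (8) of $\xi_\beta$, lie on $\ell$. At such a point the Hessian is diagonal in coordinates adapted to $\ell$. It is positive definite by (12) and Lemma 9.

By symmetry, every critical point of the restriction of either function to the interval $\ell\cap\Omega$ is a critical point in $\Omega$. It is therefore a strict local minimum of the restriction. Two such points would have a local maximum between them, so there is exactly one. ∎

## 4. Proof of Theorem 2

We start from log-concavity of the heat kernel combined with parabolic scaling, an idea going back to [BL] and also used in [LW]. For $E>0$, the weight $e^{Et}$ in (6) destroys this concavity. We compensate with a one-dimensional Hardy-type identity which uses the decay rate of $k$.

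Translate the point under consideration to $0$, and fix a unit vector $e$. On the convex cone $\{(z,r):r>0,\ z\in r\Omega\}$ define
$$\Phi(z,r)=-\log\mathbb P(z+B\subset r\Omega).$$
The condition $z+B\subset r\Omega$ is jointly convex in $z$, $r$ and the bridge path. Gaussian measures on path space are log-concave [B1], so $\Phi$ is convex. By (4),
$$k(t,y)=(4\pi)^{-d/2}r^de^{-\Phi(ry,r)},\qquad t=r^{-2}.$$
In particular $\Phi$ is smooth. Put
$$\phi(r)=\Phi(0,r),\qquad f(r)=\partial_e\Phi(0,r),\qquad A(r)=\partial_e^2\Phi(0,r),\qquad M(r)=r^{d-1}e^{E/r^2-\phi(r)},$$
where $\partial_e$ acts on $z$. Differentiating (6) twice, as (5) permits, gives
$$\partial_e^2R_E(0)=2(4\pi)^{-d/2}\int_0^\infty M\,(A-f^2)\,dr. \tag{13}$$

**Step 1: two lower bounds.** Let
$$Y=-2t\,\partial_t\log k(t,0)=d-r\phi'(r).$$
The sets $r\Omega$ increase with $r$, so $\phi'\le0$. By the eigenfunction expansion, $-\partial_t\log k$ is a weighted mean of the $\lambda_j$. It exceeds $\lambda_1$ strictly, since $k(t,0)$ is unbounded as $t\to0$ and so is not a single exponential. Hence $Y\ge d$ and $Y>2\lambda_1t$. As $E\le\theta_d\lambda_1$, we obtain
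$$Y\ge d,\qquad 2Et<\theta_dY. \tag{14}$$

**Step 2: a multiplier.** Let $a=\sqrt d$ and
$$P=\frac{M'}M-\frac{a-1}r=\frac{d-a}r-\frac{2E}{r^3}-\phi' .$$
By (14),
$$rP=Y-a-2Et\ \ge\ (1-\theta_d)d-a=\frac{2a(a-1)}{a+2}>0. \tag{15}$$
Define $T=-P'-\phi''+P\,(M'/M-P)$. The term $\phi''$ cancels. Using $d=a^2$, we find
$$\begin{aligned}r^2T&=d-a-6Et+(a-1)(Y-a-2Et)\\&=(a-1)Y-2(a+2)Et\\&=(a+2)(\theta_dY-2Et).\end{aligned}$$
So $T>0$ by (14).

**Step 3: integration.** Direct differentiation gives
$$M(A-f^2)+\Big(\frac{Mf^2}P\Big)'=M\Big(A+\frac{2ff'}P+\frac{\phi''f^2}{P^2}\Big)+\frac{MT}{P^2}f^2. \tag{16}$$
The bracket on the right is the Hessian form of $\Phi$ at $(0,r)$, evaluated on the vector $(e,f/P)$. It is therefore nonnegative.

By (15), and since $f=-r^{-1}\partial_e\log k(t,0)$,
$$0\le\frac{Mf^2}P\le C\,t\,e^{Et}\,\frac{(\partial_ek(t,0))^2}{k(t,0)} .$$
By (5), this tends to zero both as $t\to0$ and as $t\to\infty$. So the integral in (13) equals the integral of the right side of (16).

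If $f\not\equiv0$, that integral is positive because $T>0$. If $f\equiv0$, it equals $\int MA\,dr$. Here $A\ge0$, and by (5) and (3),
$$r^2A=-\partial_e^2\log k(t,0)\longrightarrow-2\,\partial_e^2\log\psi(0)>0\qquad(r\to0).$$
So the integral is positive in this case too. We have proved $D^2R_E>0$.

**Step 4: consequences.** Convexity of the sublevel sets follows from (8). In (2), take $E=\xi_\beta(y)$. Then $R_E(y')\le\beta=R_E(y)$, and strict convexity gives $(y-y')\cdot\nabla R_E(y)>0$. By (8), this is (2). If $\min\xi_\beta\le\theta_d\lambda_1$, then (2) excludes a second minimizer, and the remark after (8) gives nondegeneracy. ∎

## 5. Proof of Theorem 3

Let $\omega$ be the unit ball of $\mathbb R^{d-1}$, with first Dirichlet eigenvalue $\mu$ and normalized ground state $\chi$. For $0<b<1$, the cylinder $Z_b=\mathbb R\times b\omega$ has diagonal heat kernel $(4\pi t)^{-1/2}k_{b\omega}(t,x')$, and its spectrum begins at $\mu/b^2>\mu$.

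Let $\varrho(b,x')$ be given by (6) for this kernel, with $E=\mu$. Separating the first transverse mode gives, for fixed $x'\in\omega$,
$$\varrho(b,x')=-\frac{b^{1-d}\chi(x'/b)^2}{2\sqrt{\mu/b^2-\mu}}+O(1)\qquad(b\uparrow1).$$
Hence, for each $\sigma>0$,
$$2\sqrt{2\mu\eta}\;\varrho(1-\eta\sigma,x')\longrightarrow-\chi(x')^2/\sqrt\sigma\qquad(\eta\downarrow0). \tag{17}$$

The positive function $\chi^4$ vanishes on $\partial\omega$ together with its gradient, so it is not concave. Choose $x_0',x_1'\in\omega$, with midpoint $x_*'$, such that
$$\chi(x_*')^4<\sigma_*:=\tfrac12(\sigma_0+\sigma_1),\qquad\text{where }\sigma_0=\chi(x_0')^4,\quad\sigma_1=\chi(x_1')^4 .$$
The limit in (17) equals $-1$ at $(\sigma_0,x_0')$ and at $(\sigma_1,x_1')$, and it exceeds $-1$ at $(\sigma_*,x_*')$. Fix $\eta$ so small that, with $b_i=1-\eta\sigma_i$ for $i\in\{0,1,*\}$, we have $|x_i'|<b_i$ and
$$\max\{\varrho(b_0,x_0'),\varrho(b_1,x_1')\}<\beta<\varrho(b_*,x_*') \tag{18}$$
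for some $\beta$.

Choose $0<b_-<b_+<1$ with all three $b_i$ in $(b_-,b_+)$, and set
$$\Omega^\varepsilon=\{(s,x'):b_-<\varepsilon s<b_+,\ |x'|<\varepsilon s\},\qquad y_i=(b_i/\varepsilon,x_i').$$
This domain is a trapezoid or a truncated cone, and $y_*$ is the midpoint of $y_0$ and $y_1$. Since $\Omega^\varepsilon\subset Z_{b_+}$, we have $\lambda_1(\Omega^\varepsilon)>\mu$.

Translate $\Omega^\varepsilon$ along its axis so that $y_i$ becomes $(0,x_i')$. For small $\varepsilon$, the translate contains any given compact subset of $Z_{b_i}$ and omits any given point outside $\overline Z_{b_i}$. The kernel of $Z_b$ is continuous in $b$. So (4) shows that $k_{\Omega^\varepsilon}(t,y_i)$ converges, as $\varepsilon\to0$, to the diagonal kernel of $Z_{b_i}$ at $(0,x_i')$.

Dominated convergence applies in (6). For $t\le1$, compare with a fixed small ball about $y_i$ and with $\mathbb R^d$. For $t\ge1$, compare with $Z_{b_+}$. Thus $R^{\Omega^\varepsilon}_\mu(y_i)\to\varrho(b_i,x_i')$. By (8) and (18), for small $\varepsilon$ the set $\{\xi_\beta\le\mu\}$ contains $y_0$ and $y_1$ but not their midpoint. ∎

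## 6. Proofs of Theorem 4 and Proposition 5

**Proof of Theorem 4.** Define the random variable
$$N=N(\Omega,y)=\inf\{r>0:B\subset r(\Omega-y)\},$$
which lies in $(0,\infty)$ almost surely. By (4), (6) and Tonelli's theorem, for $\kappa>0$,
$$R_{-\kappa^2}(y)=c_d(\kappa)+2(4\pi)^{-d/2}\,\mathbb E\,J(\kappa,N),\qquad J(\kappa,N)=\int_0^Nr^{d-3}e^{-\kappa^2/r^2}\,dr. \tag{19}$$
Here $c_3(\kappa)=\kappa/(4\pi)$ and $c_2(\kappa)=(\log(\kappa/2)+\gamma)/(2\pi)$ are the whole-space values.

The number $1/N$ is the supremum of those $\tau>0$ with $y+\tau B\subset\Omega$. Writing $N_i=N(\Omega_i,y_i)$, we therefore have, path by path,
$$1/N_s\ge(1-s)/N_0+s/N_1 .$$
Hence $N_s\le N_0^{1-s}N_1^s\le(1-s)N_0+sN_1$.

For $d=3$, $J=\kappa\,j(N/\kappa)$, where $j(u)=\int_0^ue^{-1/v^2}dv$ is convex and increasing. So $J$ is jointly convex in $(\kappa,N)$ and increasing in $N$.

For $d=2$, $J=\int_{-\infty}^{\log N-\log\kappa}\exp(-e^{-2u})\,du$ is a convex increasing function of $\log N-\log\kappa$.

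In both cases, with $\kappa$ as in the theorem, (19) gives
$$R^{\Omega_s}_{-\kappa^2}(y_s)\le(1-s)R^{\Omega_0}_{-\kappa_0^2}(y_0)+sR^{\Omega_1}_{-\kappa_1^2}(y_1)=\beta .$$
The claim follows from (8). ∎

**Proof of Proposition 5.** Let $E_\beta=\min\xi_\beta$. By (1) and monotonicity in $E$, we have $\min R_{E_\beta}=\beta$, and $R_{E_\beta}$ has the same minimizers as $\xi_\beta$. The function $E\mapsto\min R_E$ is finite and decreasing. Hence $E_\beta\to\lambda_1$ as $\beta\to-\infty$, and $E_\beta\to-\infty$ as $\beta\to+\infty$.

*Weak coupling.* The function $R_E+\psi^2/(\lambda_1-E)$ is given by (6) with $k$ replaced by $\tilde k=k-e^{-\lambda_1t}\psi^2$. As $E\uparrow\lambda_1$, it stays bounded in $C^2_{\rm loc}$, by (5). It is also bounded below uniformly on $\Omega$, because $\tilde k\le(4\pi t)^{-d/2}$ for all $t$ and $\tilde k\le e^{-\lambda_2(t-1)}$ for $t\ge1$.

Thus $(\lambda_1-E)R_E\to-\psi^2$ in $C^2_{\rm loc}$, and the minimizers of $R_E$ tend to the maximum point of $\psi$. By (3), this point is unique and $D^2(-\psi^2)>0$ on a closed ball around it. For $E$ close to $\lambda_1$, the same holds for $D^2R_E$. So the minimizer is unique and nondegenerate.

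*Strong coupling.* Let $h_\kappa=R_{-\kappa^2}-c_d(\kappa)$, and let $\rho$ be the inradius. By (19), $h_\kappa$ decreases when the domain grows. Its minimum is therefore at most its value at the centre of a ball of radius $\rho$, namely
$$\frac{K_0(\kappa\rho)}{2\pi I_0(\kappa\rho)}\quad(d=2),\qquad\frac{\kappa e^{-\kappa\rho}}{4\pi\sinh\kappa\rho}\quad(d=3).$$
Both expressions are $e^{-2\kappa\rho+o(\kappa)}$ as $\kappa\to\infty$.

Fix $0<\delta<\rho$. At every point within distance $\delta$ of $\partial\Omega$, (7) gives
$$h_\kappa\ge\int_0^\infty(4\pi t)^{-d/2}e^{-\kappa^2t-\delta^2/t}\,dt=e^{-2\kappa\delta+o(\kappa)} .$$
For large $\kappa$, no such point is a minimizer. ∎
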